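\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A relation gap without Fox calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bartholdi, Bridson, Mikhailov and Nicholson that, for coprime $p,q\ge 2$, the presentation $\langle x,t\mid x^{pq},[x^p,tx^qt^{-1}]\rangle$ has a cyclic relation module although its group is not one-relator. The proof treats all $p$ and $q$ at once and involves no calculation in a group ring.
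\end{abstract}
\maketitle

Consider a finite presentation of a group $G$, written as $G=F/R$ with $F$ free. Conjugation in $F$ makes $R_{\ab}=R/[R,R]$ into a $\Z G$-module, the \emph{relation module}. Normal generators of $R$ map to generators of this module, so the least number $d_F(R)$ of the former and the least number $d_{\Z G}(R_{\ab})$ of the latter satisfy
\[
d_F(R)\ge d_{\Z G}(R_{\ab}).
\]
The presentation has a \emph{relation gap} when the inequality is strict. Whether this can happen was a long-standing question, going back to K.W.~Gruenberg \cite{Gru76}; see also \cite[Problem B15]{Wal79}. It was answered by L.~Bartholdi, M.R.~Bridson, R.~Mikhailov and J.~Nicholson \cite{BBMN26}.

The purpose of this note is to give a simpler proof of their theorem. We write $[g,h]=ghg^{-1}h^{-1}$, and $\ncl{S}$ denotes the normal closure of $S$ in $F$.

\begin{theorem}[\cite{BBMN26}]\label{thm:gap}
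For coprime integers $p,q\ge 2$, put
\[
G=F/R,\qquad\text{where}\quad F=F(x,t)\quad\text{and}\quad R=\ncl{x^{pq},\,[x^p,tx^qt^{-1}]}.
\]
The $\Z G$-module $R_{\ab}$ is cyclic, whereas $G$ has no one-relator presentation on any generating set. In particular, $d_{\Z G}(R_{\ab})=1$ and $d_F(R)=2$.
\end{theorem}

\begin{proof}
Define elements of $F$ by
\[
a=x^p,\qquad b=tx^qt^{-1},\qquad c=b^q,\qquad s=[a,c],\qquad w=(ac)^qc^{-q}.
\]
We shall show that the class of $w$ generates $R_{\ab}$. Note first that
\begin{equation}\label{eq:relators}
R=\ncl{x^{pq},s}=\ncl{w,s}.
\end{equation}
The first equality holds because, modulo $x^{pq}$, we have $b^p=1$, so that $b$ and $c$ are powers of each other. The second holds because, modulo $s$, we have $w=a^q=x^{pq}$.

Now work in the group $E=F/\bigl(\ncl{w}[R,R]\bigr)$, and let $N$ be the image of $R$ in $E$. This is the quotient of $R_{\ab}$ by the submodule generated by the class of $w$, so we must prove that $N=1$. The group $N$ is abelian, it contains $b^p=tx^{pq}t^{-1}$, and by \eqref{eq:relators} it is generated by the conjugates of $s$.

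The element $c^q=(ac)^q$ commutes with $c$ and with $ac$, hence with $a$, and hence with $s$. The element $c^p=(b^p)^q$ also commutes with $s$, since both lie in $N$. As $p$ and $q$ are coprime, $c$ commutes with $s$. Therefore
\[
s^qc^q=(sc)^q=(aca^{-1})^q=ac^qa^{-1}=c^q,
\]
and $s^q=1$. Since $N$ is abelian and generated by conjugates of $s$, every element of $N$ has trivial $q$-th power. In particular,
\begin{equation}\label{eq:order}
c^p=(b^p)^q=1.
\end{equation}
So $a$ commutes with both $c^p$ and $c^q$, and hence with $c$. This says that $s=1$. Thus $N=1$ and $R_{\ab}$ is cyclic. It is nonzero because $R$ is a nontrivial free group.

For the other assertion we use the torsion theorem of Karrass, Magnus and Solitar \cite{KMS60} (see \cite[Chapter IV, Theorem 5.2]{LS77}): a one-relator group has a finite cyclic subgroup that contains a conjugate of every element of finite order. Consequently, if two elements of a one-relator group have the same finite order, then each is conjugate to a power of the other.

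Let $\zeta=e^{2\pi i/pq}$. Since diagonal matrices commute, there is a representation $G\to\GL_2(\C)$ with
\[
x\mapsto\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad
t\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{and thus}\qquad
ab\mapsto\begin{pmatrix}\zeta^p&0\\0&\zeta^q\end{pmatrix}.
\]
In $G$ we have $x^{pq}=(ab)^{pq}=1$, and the matrices show that $x$ and $ab$ both have order exactly $pq$. But every power of $x$ has $1$ as an eigenvalue, and $ab$ does not. Hence $G$ is not a one-relator group.
\end{proof}

The original proof \cite{BBMN26} uses Fox calculus to identify $R_{\ab}$ with a left ideal of $\Z G$. A generator of this ideal is verified by a series of group ring identities for $(p,q)=(3,2)$, and a formula for a generator is stated in the general case. One-relator presentations are excluded there by Newman's theorem on centralisers \cite{New73}, in place of which we have used the more basic torsion theorem.

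S.V.~Ivanov \cite{Iva26} has since found relation gaps for different groups, with abelianisation $\Z$. He obtains them as quotients of one-relator groups by perfect normal subgroups, checking the hypotheses of his construction by computer. He too appeals to \cite{KMS60}, in his case for the fact that a relator which is not a proper power defines a torsion-free group. The idea of saving a generator of a relation module by producing torsion in a quotient and then exploiting coprimality appears in earlier work of Bridson and M.~Tweedale \cite{BT07}.

\begin{remark}
(i) The word $w$ was suggested by the generator found in \cite{BBMN26}. For $(p,q)=(3,2)$ we have $w=ab^2ab^{-2}$, and the class of $bwb^{-1}$ is $r_1+(b+b^2)r_2$, where $r_1$ and $r_2$ are the classes of $x^6$ and $[a,b]$. This is the element called $v$ in that paper. The advantage of imposing the relation $(ac)^q=c^q$ in a group is that it visibly makes $c^q$ commute with $a$.

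(ii) The reason for using $c=b^q$ rather than $b$ in the definition of $w$ can be seen in \eqref{eq:order}. The two elements generate the same subgroup of $G$, but in $E$ the power $c^p$ is a $q$-th power in $N$.
\end{remark}

The \emph{maximal residually solvable quotient} of a group is its quotient by the intersection of its derived series. It is remarked in \cite{BBMN26} that, for $(p,q)=(3,2)$, the group $G$ arises in this way from a one-relator group, and that this disproves a conjecture of M.~Linton \cite[Conjecture 4.8]{Lin26}. The word $w$ provides an explicit one-relator group of this kind for every $p$ and $q$.

\begin{corollary}\label{cor:solvable}
Let $G$ be as in Theorem \ref{thm:gap}, and put $a=x^p$ and $c=tx^{q^2}t^{-1}$. Then $G$ is the maximal residually solvable quotient of $H=\langle x,t\mid (ac)^q=c^q\rangle$.
\end{corollary}

\begin{proof}
We showed above that $R=\ncl{w}[R,R]$. So the kernel $R/\ncl{w}$ of $H\twoheadrightarrow G$ is perfect, and it lies in every term of the derived series of $H$. It remains to see that the derived series of $G$ has trivial intersection. Free groups have this property, so it is enough to show that $[G,G]$ is free.

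The presentation
\[
G=\langle x,a,b,t\mid x^{pq}=a^q=b^p=[a,b]=1,\ a=x^p,\ b=tx^qt^{-1}\rangle
\]
exhibits $G$ as the fundamental group of a graph of groups with vertex groups $C_{pq}$ and $C_q\times C_p$ and edge groups $C_q$ and $C_p$. The homomorphism $G\to\C^\times$ given by $x\mapsto\zeta$ and $t\mapsto 1$ is injective on both vertex groups. Hence $[G,G]$ acts freely on the Bass--Serre tree, and is therefore free \cite[Chapter I, \S\S3.3 and 5]{Ser80}.
\end{proof}

\subsection*{Declaration of AI usage}
This note, including its proofs, was produced by the AI model Claude. No computer calculations are used.

\end{document}
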